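\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\f}{\mathfrak}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\begin{document}
\title{Logarithm laws for unipotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We extend the Athreya--Margulis logarithm law from horospherical subgroups to all connected unipotent subgroups acting on $G/\Gamma$. The excursion rate is a true limit, with error $O(\log\log t)$. For arithmetic $\Gamma$, the excursions fill out an explicit polytope in the Weyl chamber.
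\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected semisimple Lie group with finite center and no compact factors, and $\Gamma$ an irreducible non-uniform lattice. Let $\mu$ be the invariant probability measure on $G/\Gamma$, let $x_0$ be the identity coset, and let $d$ be the distance induced by the right-invariant metric on $G$ coming from the Killing form. A logarithm law says how far from $x_0$ an orbit piece of given size reaches. For diagonalizable flows such laws are due to Sullivan \cite{Su} and Kleinbock--Margulis \cite{KM2}. The rate is determined by the exponent $\varkappa$ in
\begin{equation}\label{cusp}\mu\{x: d(x,x_0)>r\}\asymp e^{-\varkappa r}.\end{equation}

Athreya and Margulis studied the expanding horospherical subgroup $H$ of a $\Q$-diagonalizable flow $a_t=\exp(tz)$. For a nonempty bounded open $B\subset H$, put $B_t=a_{\log t}Ba_{-\log t}$ and
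\begin{equation}\label{beta}\beta_t(x)=\sup_{b\in B_t}d(bx,x_0).\end{equation}

\begin{Theorem}[\cite{AM2}, Theorem 2.1 and Corollary 2.2]\label{AM}
Let $\nu=|z|$ and $\omega^-=\limsup_{t\to\infty}d(a_{-t}x,x_0)/t$. Then $\limsup\beta_t(x)/\log t$ is at most $\nu+\omega^-$, and it is at least $\nu$ if $\{a_{-t}x\}_{t\ge0}$ is non-divergent. In particular it equals $\nu$ almost everywhere.
\end{Theorem}

In rank one this upper limit was computed by Athreya \cite{At} and Athreya--Paulin \cite{AP}. At the other extreme, for one-parameter unipotent groups, the rate is $1/\varkappa$. This was proved by Kelmer--Yu \cite{KY}, following \cite{AM1,KeM,Yu}. Intermediate groups have been treated on real hyperbolic manifolds by Kelmer \cite{Ke}, and for short vectors under certain abelian actions on the space of lattices by Marklof--Str\"ombergsson--Yu \cite{MSY}. Gottlieb Fenves \cite{GF} gives upper and lower bounds in a related problem for compact groups.

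The rate $1/\varkappa$ comes from a volume count, and the rate $\nu$ from the triangle inequality. For a general unipotent group neither gives the right answer. We find the answer in all cases, in two steps:

\begin{enumerate}
\item \emph{Polynomial families.} Theorem~\ref{poly} describes the excursions of any polynomial family of elements of $G$, applied to a random point of an arithmetic quotient.
\item \emph{Unipotent actions.} Theorem~\ref{main} removes the horospherical hypothesis from the logarithm law, and replaces the upper limit by a limit with an error term. For horospherical groups we deduce an estimate at every point (Theorem~\ref{horo}).
\end{enumerate}

\subsection{Organization} The results are stated in \S\ref{results}. The tools from reduction theory and semialgebraic geometry are in \S\ref{tools}. Theorem~\ref{poly} is proved in \S\ref{families}, and its consequences in \S\ref{bc}.

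\subsection{Acknowledgements} Second moments over cusps were used for logarithm laws in \cite{AM1,KeM,Yu}. Our use of short nilpotent vectors is modelled on the deformation theory of bundles on curves, in particular on Laumon's theorem that the global nilpotent cone is Lagrangian \cite{La}. Lemma~\ref{good} adapts the canonical filtration argument of Harder--Narasimhan, Stuhler and Grayson \cite{Gr}. The thickening in \S\ref{horoproof} comes from \cite{AM2}.

\section{Statement of results}\label{results}

Write $\langle\cdot,\cdot\rangle$ for the Killing form on $\f g$, $K$ for a maximal compact subgroup, $|\cdot|$ for the associated Euclidean norm on $\f g$, and $|g|=d(g,e)$.

If $G$ has real rank at least two, then $\Gamma$ is arithmetic \cite{Ma}. Isogenies, commensurability and the choice of $K$ change $d(x,x_0)$ by $O(1)$. So whenever $\Gamma$ is arithmetic we assume that $G=\mathbf G(\R)$, with $\mathbf G$ simply connected and almost $\Q$-simple, and that $\Gamma$ is a congruence subgroup preserving a Lie ring lattice $\f g_\Z\subset\f g_\Q$.

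Let $P$ be a minimal $\Q$-parabolic subgroup, with nilradical $\f n$. Let $\f a$ be the Lie algebra of a maximal $\Q$-split torus of $P$, taken orthogonal to the Lie algebra of $K$, and let $\f a^+$ be the closed positive chamber. By reduction theory \cite{Bo}, every point can be written
\begin{equation}\label{siegel}x=k\exp(-Y)\,p\,q\Gamma,\qquad k\in K,\quad Y\in\f a^+,\end{equation}
with $p$ in a fixed compact subset of $P$ and $q$ in a fixed finite subset of $\mathbf G(\Q)$. The vector $Y=Y(x)$ is well defined up to $O(1)$, and $d(x,x_0)=|Y(x)|+O(1)$ \cite{Le}.

Let $\mathcal I$ be the set of nonzero rational $\Ad(P)$-invariant subspaces of $\f n$. It is finite, since each member is a sum of absolute root spaces. For $\f b\in\mathcal I$ put $\chi_{\f b}(Y)=\tr(\ad Y|_{\f b})$, and let $2\rho=\chi_{\f n}$.

\subsection{Unipotent actions}
Let $U\ne\{e\}$ be a connected unipotent subgroup of $G$. Choose a basis $E_1,\dots,E_m$ of its Lie algebra and weights $c_j>0$ such that
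\begin{equation}\label{adm}[E_i,E_j]\in\operatorname{span}\{E_l: c_l\ge c_i+c_j\}.\end{equation}
Such a choice always exists: use the lower central series. For a nonempty bounded open $B\subset\R^m$ set
\[b_t(s)=\exp\Big(\sum_j s_jt^{c_j}E_j\Big),\qquad B_t=b_t(B),\]
and define $\beta_t$ by (\ref{beta}). Theorem~\ref{AM} concerns the case where $U=H$ and $[z,E_j]=c_jE_j$.

For arithmetic $\Gamma$ and $\f b\in\mathcal I$, let $\lambda(\f b)$ be the maximum of $\sum_{j\in J}c_j$ over all $J$ such that the functionals $\langle\cdot,E_j\rangle$, $j\in J$, are linearly independent on some conjugate of $\f b$. Define the polytope
\[\cP=\{Y\in\f a^+:\chi_{\f b}(Y)\le\lambda(\f b)\text{ for all }\f b\in\mathcal I\}.\]

\begin{Theorem}\label{main}
There are $L,C>0$ such that for almost every $x$ and all sufficiently large $t$,
\[|\beta_t(x)-L\log t|\le C\log\log t.\]
\begin{enumerate}
\item If $\Gamma$ is arithmetic, then $L=\max_{Y\in\cP}|Y|$. Moreover, $\{Y(bx):b\in B_t\}$ is within Hausdorff distance $C\log\log t$ of $(\log t)\cP$.
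\item If $G$ has real rank one, then $L=(c_1+\dots+c_m)/\varkappa$.
\end{enumerate}
\end{Theorem}

\noindent\textbf{Remarks:}
\begin{itemize}
\item The two cases cover all $\Gamma$. Part (1) also gives the law for any other norm of $Y(x)$, and for each of its coordinates.
\item If $m=c_1=1$, then $\lambda\equiv1$, because the conjugates of $\f b$ span $\f g$. Thus $\cP=\{Y\in\f a^+:2\rho(Y)\le1\}$ and $L=1/\varkappa$, as in \cite{KY}.
\item The order of the error cannot be lowered in general. For flows with summable decay, the Borel--Cantelli theorem of \cite{KY} gives $d(u_nx,x_0)>(\log n+\log\log n)/\varkappa$ infinitely often.
\item Take $SL_4(\R)/SL_4(\Z)$, scaled so that $|Y|^2=\sum Y_i^2$. Let $U$ consist of the matrices $\left(\begin{smallmatrix}I&S\\0&I\end{smallmatrix}\right)$ with $S$ symmetric, and take all $c_j=1$. The triangle inequality gives $L\le1$, and the volume count gives $L\le\sqrt3/2$. In fact $L=3/4$ (\S\ref{example}).
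\end{itemize}

\subsection{Horospherical actions}
Let $z\ne0$ be any element with $\ad z$ diagonalizable over $\R$, and define $a_t,H,B_t$ as in the introduction. If $\Gamma$ is arithmetic, extend $\f a$ to a maximal $\R$-split subalgebra with a compatible ordering of the roots. Let $z'$ be the dominant conjugate of $-z$, let $z_\Q$ be its orthogonal projection to $\f a$, and put $\nu_\Q=|z_\Q|$. In real rank one put $\nu_\Q=\langle z,z\rangle^{1/2}$. In the setting of Theorem~\ref{AM} we have $\nu_\Q=\nu$.

\begin{Theorem}\label{horo}
There is $C>0$ such that for every $x\in G/\Gamma$ and $t\ge10$,
\[|\beta_t(x)-\nu_\Q\log t|\le C\big(d(a_{-\log t}x,x_0)+\log\log t\big).\]
\end{Theorem}

So the lower bound in Theorem~\ref{AM} needs only $\liminf d(a_{-t}x,x_0)/t=0$, and the limit exists whenever $\omega^-=0$.

\subsection{Polynomial families}
Let $\Gamma$ be arithmetic. Let $\varphi:[0,1]^m\to G$ be a smooth map such that $\Ad\varphi$ is polynomial of degree at most $D$. Put
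\[R=2+\max_s|\varphi(s)|,\qquad \xi_j=(\partial_j\varphi)\varphi^{-1},\qquad \|X\|_s^2=|X|^2+\sum_j\langle X,\xi_j(s)\rangle^2.\]
The $\xi_j$ are polynomial, since $(\Ad\varphi)^{-1}$ is the Killing adjoint of $\Ad\varphi$. For a subspace $\f v\subset\f g$, let $J_s(\f v)$ be the ratio of the volume elements of $\|\cdot\|_s$ and $|\cdot|$ on $\f v$. Define
\[\delta(\f b)=\log\max_{s,\,k\in K}J_s(\Ad(k)\f b),\qquad \cP(\varphi)=\{Y\in\f a^+:\chi_{\f b}(Y)\le\delta(\f b)\ \forall\,\f b\in\mathcal I\}.\]

\begin{Theorem}\label{poly}
There are $c,C>0$, depending only on $G,\Gamma,m,D$, with the following property. If $r\ge C\log R$, then for all $x$ outside a set of measure $e^{-cr}$, the set $\{Y(\varphi(s)x):s\in[0,1]^m\}$ is within Hausdorff distance $r$ of $\cP(\varphi)$.
\end{Theorem}

\section{Reduction theory and volumes}\label{tools}

In \S\S\ref{tools}--\ref{families}, $\Gamma$ is arithmetic. The constants $c,C$ may change from line to line. They and all implied constants depend only on $G,\Gamma,m,D$. Note that $0\le\delta(\f b)\ll R$, so $|Y|\ll R$ on $\cP(\varphi)$.

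\subsection{Reduction theory}
For $x=h\Gamma$ put $\Lambda_x=\Ad(h)\f g_\Z$. For a rational subspace $\f v$, put $\f v_\Z=\f v\cap\f g_\Z$ and let $\cov_h(\f v)$ be the covolume of $\Ad(h)\f v_\Z$ in its span, with $\cov_h(0)=1$. For $|\cdot|$, as for any Euclidean norm,
\begin{equation}\label{submod}\cov_h(\f v+\f w)\cov_h(\f v\cap\f w)\le\cov_h(\f v)\cov_h(\f w).\end{equation}

A \emph{chamber} is a minimal $\Q$-parabolic subgroup $P_i=qPq^{-1}$, $q\in\mathbf G(\Q)$. We write $\f b_i=\Ad(q)\f b$ for $\f b\in\mathcal I$. For a simple $\Q$-root $\alpha$, let $\f n^\alpha\in\mathcal I$ be the nilradical of the corresponding maximal parabolic. The $\chi_{\f n^\alpha}$ are positive multiples of the fundamental weights. The \emph{level} $Y_h(P_i)\in\f a$ is defined by
\[\chi_{\f n^\alpha}(Y_h(P_i))=-\log\cov_h(\f n_i^\alpha)\quad\text{for all }\alpha.\]

Let $P^1\subset P$ be the subgroup on which all rational characters have modulus one. Then $P^1/(\Gamma\cap P)$ is compact, and there are finitely many $\Gamma$-classes of chambers \cite{Bo}. We use the following standard consequences.

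\begin{itemize}
\item[(R1)] $\cov_h(\f b_i)\asymp e^{-\chi_{\f b}(Y_h(P_i))}$ and $|Y_{gh}(P_i)-Y_h(P_i)|\ll|g|$.
\item[(R2)] Some chamber has level $Y(h\Gamma)+O(1)$. Any level within distance $r$ of $\f a^+$ equals $Y(h\Gamma)+O(1+r)$.
\item[(R3)] For measurable $F\ge0$,
\[\int_{G/\Gamma}\sum_{P_i}F\big(\Ad(h)\f n_i,Y_h(P_i)\big)\,d\mu\asymp\int_K\int_{\f a}F(\Ad(k)\f n,Y)e^{-2\rho(Y)}\,dY\,dk.\]
\item[(R4)] A fixed bounded subset of $\f g$ contains $O(e^{2\rho(Y(x))})$ points of $\Lambda_x$.
\end{itemize}
Here (R3) is unfolding, and (R4) is read off from (\ref{siegel}). For (R2), recall that $\chi_{\f n^\alpha}$ is the highest weight of the module generated by the top exterior power of $\f n^\alpha$. Hence a chamber with level within $r$ of $\f a^+$ minimizes each $\cov_h(\f n_i^\alpha)$ up to a factor $e^{O(1+r)}$.

\subsection{Semialgebraic volumes}
Semialgebraic choice functions exist, are $C^1$ off a set of lower dimension, and have bounded complexity in semialgebraic families \cite{vdD}. Our parameters will be the coefficients of $\Ad\varphi$ and the entries of $\Ad g$, and group elements are chosen through their images under $\Ad$.

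Let $f=(f_1,\dots,f_n)$ be semialgebraic of bounded complexity on an $n$-dimensional set $\Sigma$. Its finite fibers have bounded size, so the area formula gives
\begin{equation}\label{area}\int_\Sigma|df_1\wedge\dots\wedge df_n|\ll\vol f(\Sigma).\end{equation}
This remains true if some $f_i$ are logarithms of such functions.

For $g\in G$ put $|X|_g^2=|X|^2+|\Ad(g)X|^2$. Define $J_g(\f v)$ and $J'_g(\f v)$ as we defined $J_s(\f v)$, using the norms $|\cdot|_g$ and $|\Ad(g)\,\cdot|$ respectively.

\begin{lemma}\label{graphs}
\textup{(a)} $\int_K (J_g/J'_g)(\Ad(k)\f n)\,dk\ll1$, uniformly in $g$.

\textup{(b)} Let $M(s,s')=\max_{\f v}J_s(\f v)/J_g(\f v)$, where $g=\varphi(s')\varphi(s)^{-1}$. Then $\int M(s,s')\,ds\ll R^C$ for every $s'$.
\end{lemma}

\noindent\textbf{Proof:} (a) The Killing form identifies the cotangent space of $G/P$ at $kP$ with $\Ad(k)\f n$, so $|\cdot|$ defines a $K$-invariant metric on $G/P$. If $\Ad(g)$ has singular values $\sigma_i$ on $\Ad(k)\f n$, then the differential of $g$ at $kP$ has singular values $\sigma_i^{-1}$. The integrand is $\prod(1+\sigma_i^{-2})^{1/2}$, so the integral is proportional to the volume of the graph of $g$ in $G/P\times G/P$. This is bounded by (\ref{area}).

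(b) Let $\mathsf G$ be the Gram matrix of the functionals $\langle\cdot,\xi_j(s)\rangle$ for the norm dual to $|\cdot|_g$. Since $\|X\|_s^2\le|X|_g^2+\sum\langle X,\xi_j\rangle^2$, we have $M\le\det(1+\mathsf G)^{1/2}$.

Choose a Cartan decomposition $g^{-1}=k_1e^\zeta k_2$ semialgebraically in $s$. Then $|\zeta|\ll R$ and
\[\xi_j=(\partial_jk_1)k_1^{-1}+\Ad(k_1)\partial_j\zeta+\Ad(g^{-1})(k_2^{-1}\partial_jk_2).\]
The dual norm of $X_1+\Ad(g^{-1})X_2$ is at most $|X_1|+|X_2|$. Therefore $\mathsf G\ll(d\Phi)^{\mathsf T}d\Phi$ as quadratic forms, where $\Phi=(\Ad k_1,\zeta,\Ad k_2)$. So $M$ is at most a constant times the volume element of the graph of $\Phi$. Apply (\ref{area}) to each $m$-tuple of coordinates of $(s,\Phi(s))$.\qed

\subsection{Pairs of chambers}
Each pair of chambers $(P_1,P_2)$ is $\mathbf G(\Q)$-conjugate to $(P,wPw^{-1})$ for a unique element $w$ of the rational Weyl group, its \emph{position}. Fix $g\in G$. Write $\cov^g_h$ for covolume measured with $|\cdot|_g$, and set
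\[W_h(P_1,P_2)=\frac{\cov^g_h(\f n_1\cap\f n_2)}{\cov_h(\f n_1)\cov_{gh}(\f n_2)},\qquad I_w(Y,Y')=\int_{G/\Gamma}\sum W_h(P_1,P_2)\,d\mu.\]
The sum runs over pairs in position $w$ with $|Y_h(P_1)-Y|\le2$ and $|Y_{gh}(P_2)-Y'|\le2$.

The next estimate says that excursions at $x$ and at $gx$ are nearly independent unless they share a short nilpotent vector.

\begin{Prop}\label{pairs}
If $T\ge2$ and $|g|,|Y|,|Y'|\le T$, then $I_w(Y,Y')\ll T^C$.
\end{Prop}

\noindent\textbf{Proof:} We induct on the length of $w$. For $w=e$ the weight is $(J_g/J'_g)(\Ad(h)\f n_1)/\cov_h(\f n_1)$. So $I_e\ll1$ by (R1), (R3) and Lemma~\ref{graphs}(a).

\emph{Shifting the levels.} We claim that
\begin{equation}\label{shift}I_w(Y,Y')=I_w(Y-wY',0).\end{equation}
Fix a pair $(P_1,P_2)=q(P,wPw^{-1})q^{-1}$. Let $G_{12}\subset P_1\cap P_2$ be the subgroup on which rational characters have modulus one. The stabilizer of the pair in $\Gamma$ is a cocompact lattice in $G_{12}$. The weight and the levels are right $G_{12}$-invariant. So the $\Gamma$-class of the pair contributes a constant times an integral over $G/G_{12}$.

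Let $a=q\exp(Y_0)q^{-1}$ with $Y_0\in\f a$, and let $\Delta=\det(\Ad a|_{\f n_1\cap\f n_2})$. On $G/G_{12}$ we have $\int F(ha)\,dh=\Delta^{-1}\int F\,dh$. The roots occurring only in $\f n_1$ are the negatives of those occurring only in $\f n_2$. Hence the determinants of $\Ad a$ on $\f n_1$ and $\f n_2$ have product $\Delta^2$, and $W_{ha}=\Delta^{-1}W_h$.

It follows that the measure $W_h\,dh$ is invariant under $h\mapsto ha$. This map translates the two levels by $-Y_0$ and $-w^{-1}Y_0$. Taking $Y_0=wY'$ proves (\ref{shift}).

\emph{Shortening $w$.} We may now assume $Y'=0$ and $|Y|\le2T$. Write $w=w's_\alpha$, with $s_\alpha$ a simple reflection and $w'$ shorter than $w$. For a pair as above put $P_3=qw'Pw'^{-1}q^{-1}$. Let $\f q$ be the Lie algebra of the parabolic generated by $P_2$ and $P_3$, and $\f r$ its nilradical. Since $w'\alpha>0$, comparing roots gives
\[\f n_1\cap\f n_2=\f n_1\cap\f r,\qquad\f n_1\cap\f n_3=\f n_1\cap\f q,\qquad\f n_3=\f r+(\f n_1\cap\f q).\]
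In particular $P_3$ is determined by $(P_1,P_2)$, and $(P_1,P_3)$ is in position $w'$.

Consider the isomorphism $(\f n_1\cap\f n_3)/(\f n_1\cap\f r)\to\f n_3/\f r$. It maps lattice into lattice. It does not increase norms, if we give the source the quotient norm of $|\Ad(h)\,\cdot|_g$ and the target that of $|\Ad(gh)\,\cdot|$. Therefore
\[\frac{\cov^g_h(\f n_1\cap\f n_3)}{\cov^g_h(\f n_1\cap\f r)}\ge\frac{\cov_{gh}(\f n_3)}{\cov_{gh}(\f r)},\quad\text{so}\quad W_h(P_1,P_2)\le W_h(P_1,P_3)\frac{\cov_{gh}(\f r)}{\cov_{gh}(\f n_2)}.\]

Since $|Y_{gh}(P_2)|\le2$, the point $gh\Gamma$ lies in a fixed compact set, by (R2). Thus $\cov_{gh}\gg1$ on all rational subspaces. Also there are only $O(1)$ choices of $P_2$, and $\cov_{gh}\asymp1$ on $\f n_2$, $\f r$ and $\f q$. Two applications of (\ref{submod}) give
\[1\ll\cov_{gh}(\f n_3)\ll\cov_{gh}(\f n_1)\le e^{CT}.\]
We have $\f n_3^\gamma=\f n_2^\gamma$ for all simple roots $\gamma\ne\alpha$. With (R1), this shows $|Y_{gh}(P_3)|\ll T$.

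Consequently $I_w(Y,0)\ll\sum I_{w'}(Y,Y'')$, where $Y''$ runs over a unit net in a ball of radius $O(T)$. The induction hypothesis finishes the proof.\qed

\section{Polynomial families}\label{families}

Both halves of Theorem~\ref{poly} depend on whether $\Lambda_{\varphi(s)x}$ contains a nonzero nilpotent vector that is short for $\|\cdot\|_s$. At a level in $\cP(\varphi)$ there is typically no such vector, and then the second moment method applies. At a level far from $\cP(\varphi)$ there always is one, and such vectors are rare.

\subsection{Lower bound}
Fix $Y\in\cP(\varphi)$. Choose a basis $F_i$ of $\f g$ consisting of nilpotent elements, and put $u(\tau)=\prod\exp(\tau_iF_i)$. Scale the $F_i$ so that $u(\tau)$ moves levels by at most $1$ for $\tau\in[0,1]^{\dim G}$. Let $\mathcal B$ be the ball inscribed in the unit cube of pairs $(s,\tau)$.

\begin{lemma}\label{good}
There is $\eta\gg1$ with the following property. If $|Y_h(P)-Y|\le1$, then for at least half of all $(s,\tau)\in\mathcal B$, every nonzero $X\in\Ad(u(\tau)h)\f n_\Z$ has $\|X\|_s\ge\eta$.
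\end{lemma}

\noindent\textbf{Proof:} We use quantitative non-divergence \cite[Theorem 5.2]{KM1}, in the following form. Suppose a lattice carries a family of positive definite quadratic forms, polynomial of bounded degree in a parameter. Suppose every primitive sublattice has covolume $\gg1$ somewhere in a given ball. Then on half of that ball the shortest nonzero vector has length $\gg1$. (Apply the cited theorem to the square root of the Gram matrix.)

For rational $\f v\subset\f n$, let $f(\f v)$ be the mean over $\mathcal B$ of the logarithm of the $\|\cdot\|_s$-covolume of $\Ad(u(\tau)h)\f v_\Z$. It suffices to prove $f\ge-C$.

The squared covolume is a polynomial of bounded degree. So $f(\f v)$ is within $O(1)$ of the logarithm of the maximal covolume, on $\mathcal B$ or on the whole cube. In each exterior power of $\f g$, the operators $\Ad u(\tau)$ span the same space as $\Ad G$. Hence multiplying $h$ on the left by a bounded element changes $f$ by $O(1)$. We deduce three properties.
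\begin{enumerate}
\item $f(\f v+\f w)+f(\f v\cap\f w)\le f(\f v)+f(\f w)$, by (\ref{submod}).
\item $f(\f b)\ge\delta(\f b)-\chi_{\f b}(Y)-C\ge-C$ for $\f b\in\mathcal I$, by (R1).
\item $f(\Ad(p)\f v)=f(\f v)+O_p(1)$ for $p\in P(\Q)$.
\end{enumerate}
For (3), adjust $h$ by $\Gamma\cap P$ so that $h=k\exp(-Y)p_0$ with $p_0\in P$ bounded. Then $hph^{-1}$ is bounded because $Y\in\f a^+$. Also $\Ad(p)\f v_\Z$ and $(\Ad(p)\f v)_\Z$ are commensurable with bounded index.

By Zariski density, there are finitely many $p_i\in P(\Q)$ such that every subspace of $\f n$ invariant under all $\Ad(p_i)$ is $P$-invariant. Let $C_1$ exceed the errors in (3) for these $p_i$. Choose $\f v$ minimizing $\tilde f(\f v)=f(\f v)-C_1(\dim\f v)^2$. If $\f w=\Ad(p_i)\f v\ne\f v$, then
\[\tilde f(\f v+\f w)+\tilde f(\f v\cap\f w)\le\tilde f(\f v)+\tilde f(\f w)-2C_1<2\tilde f(\f v),\]
which is impossible. So $\f v\in\mathcal I\cup\{0\}$, and (2) gives $f\ge\min\tilde f\ge-C$.\qed

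\begin{Prop}\label{hit}
The set $E$ of points $x$ with $|Y(\varphi(s)x)-Y|\le C$ for some $s$ has measure $\gg R^{-C}$.
\end{Prop}

\noindent\textbf{Proof:} Let $f_s(h\Gamma)$ count the chambers $P_1$ such that $|Y_h(P_1)-Y|\le2$ and every nonzero $X\in\Ad(h)(\f n_1)_\Z$ has $\|X\|_s\ge\eta$. Put $Z(x)=\int f_s(\varphi(s)x)\,ds$. By (R2), $Z$ vanishes outside $E$.

We have $\int f_s\,d\mu=\int f_s(u(\tau)x)\,d\mu$ for every $\tau$. Average over $(s,\tau)$, keep only the $\Gamma$-class of $P$, and unfold as in (R3). Lemma~\ref{good} gives
\[\int Z\,d\mu\gg e^{-2\rho(Y)}.\]

Now fix $s,s'$ and let $g=\varphi(s')\varphi(s)^{-1}$. Consider a pair $(P_1,P_2)$ counted by $f_s(h\Gamma)f_{s'}(gh\Gamma)$. By Minkowski's theorem, $\Ad(h)(\f n_1\cap\f n_2)_\Z$ has $\|\cdot\|_s$-covolume $\gg1$. Hence $\cov_h^g(\f n_1\cap\f n_2)\gg1/M(s,s')$, and by (R1),
\[W_h(P_1,P_2)\gg e^{4\rho(Y)}/M(s,s').\]
Proposition~\ref{pairs} and Lemma~\ref{graphs}(b) now give
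\[\int Z^2\,d\mu\ll e^{-4\rho(Y)}\iint M(s,s')\sum_wI_w(Y,Y)\,ds\,ds'\ll R^Ce^{-4\rho(Y)}.\]
The Cauchy--Schwarz inequality completes the proof.\qed\medskip

We amplify this probability using Hecke operators. By property $(\tau)$ \cite{BS,Cl} (see also \cite{COU}), there is a double coset $\Gamma q\Gamma=\bigsqcup_{i=1}^Nq_i\Gamma$, with $q\in\mathbf G(\Q)$, such that
\[\mathcal TF(h\Gamma)=\frac1N\sum_iF(hq_i\Gamma)\]
has norm $\theta<1$ on functions of mean zero in $L^2(G/\Gamma)$. By Chebyshev's inequality, $\mathcal T^n1_E>0$ outside a set of measure at most $\theta^{2n}/\mu(E)$.

The lattices $\Ad(hq_i)\f g_\Z$ and $\Ad(h)\f g_\Z$ are commensurable with bounded index. So (R2) gives $Y(hq_i\Gamma)=Y(h\Gamma)+O(1)$, uniformly in $h\in G$. Therefore, if $\mathcal T^n1_E(x)>0$, then $Y(\varphi(s)x)=Y+O(1+n)$ for some $s$.

Take $n=\lfloor cr\rfloor$, and let $Y$ run over a unit net in $\cP(\varphi)$, which has $O(R^C)$ points. Outside a set of measure $O(R^Ce^{-cr})$, every point of $\cP(\varphi)$ is then within $r$ of some $Y(\varphi(s)x)$. For $r\ge C\log R$ this is one half of Theorem~\ref{poly}.

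\subsection{Upper bound}
There are finitely many nonzero nilpotent $G$-orbits $\cO\subset\f g$, and each is invariant under positive scalars. Fix $X_\cO\in\cO$ and write $\dim\cO=2n$. The formula $\vartheta_X([X',X])=\langle X,X'\rangle$ defines an invariant one-form on $\cO$, because $X\in[\f g,X]$ is orthogonal to its own centralizer. Up to sign, $d\vartheta$ is the Kirillov symplectic form. So $\vol_\cO=|(d\vartheta)^n|$ is an invariant measure, and $\vol_\cO(\epsilon F)=\epsilon^n\vol_\cO(F)$.

\begin{lemma}\label{mean}
Let $T\ge2$, and let $F\subset\cO$ be a Borel set on which $|X|\le e^T$. Then
\[\mu\{x:d(x,x_0)\le T,\ \Lambda_x\cap F\ne\emptyset\}\ll T^C\vol_\cO(F).\]
\end{lemma}

\noindent\textbf{Proof:} Define $\nu_T(F)=\int_{d(x,x_0)\le T}\#(\Lambda_x\cap F)\,d\mu$. Then
\begin{equation}\label{transl}\nu_T(F)\le\nu_{T+|g|}(\Ad(g)F).\end{equation}
By (R3) and (R4), a fixed bounded set has $\nu_T$-measure $O(T^{\dim\f a})$. Let $V$ be the unit ball of $G$, and suppose first that $F\subset\Ad(V)X_\cO$. Averaging (\ref{transl}) over $g\in V$ gives
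\[\nu_T(F)\ll\int\vol\{g\in V:\Ad(g^{-1})X\in F\}\,d\nu_{T+1}(X)\ll T^{\dim\f a}\vol_\cO(F).\]
By (\ref{transl}) and a partition into small pieces, the same bound holds for all $F\subset\{\Ad(g)X_\cO:|g|\le CT\}$.

It remains to show that all relevant lattice vectors lie in this last set. Each is $\Ad(h)X$ with $|h|\ll T$, $X\in\cO\cap\f g_\Z$ and $|X|\le e^{CT}$. Let $p(X)$ be the sum of the squares of the $2n\times2n$ minors of $\ad X$ in a basis of $\f g_\Z$. Then $p(X)\ge1$.

The set $\{X\in\cO:|X|\le y,\ p(X)\ge1\}$ is compact, since $p$ vanishes on the boundary of $\cO$. The least bound on $\|\Ad g\|$ needed to reach all its points from $X_\cO$ is thus a finite semialgebraic function of $y$. Such a function grows at most polynomially, which proves the claim.\qed

\begin{lemma}\label{sympl}
The set $\mathcal R=\{X:\|\Ad(\varphi(s))X\|_s\le1\text{ for some }s\}$ satisfies $\vol_\cO(\mathcal R\cap\cO)\ll1$.
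\end{lemma}

\noindent\textbf{Proof:} Let $Q$ be the Jacobson--Morozov parabolic of $X_\cO$. Then $G=KQ$, and $\Ad(Q)X_\cO$ is Killing-orthogonal to the Lie algebra of $Q$. For $X\in\mathcal R\cap\cO$, choose semialgebraically $s$, $k\in K$ and $p\in Q$ with
\[X':=\Ad(\varphi(s))X=\Ad(kp)X_\cO,\qquad\|X'\|_s\le1.\]
Then $X=\Ad(g)X_\cO$ for $g=\varphi(s)^{-1}kp$. Off a set of lower dimension,
\[\vartheta=\langle X,dg\,g^{-1}\rangle=-\sum_j\langle X',\xi_j(s)\rangle\,ds_j+\langle X',dk\,k^{-1}\rangle,\]
since the term involving $dp$ vanishes.

Use the entries of $\Ad k$ as coordinates for $k$. This expresses $\vartheta$ as a sum of boundedly many terms $f\,df'$, where $f,f'$ are uniformly bounded semialgebraic functions of bounded complexity. Expand $(d\vartheta)^n$ and apply (\ref{area}).\qed\medskip

\noindent\textbf{Proof of Theorem~\ref{poly}:} It remains to show that all the $Y(\varphi(s)x)$ lie near $\cP(\varphi)$. By (\ref{cusp}) we may assume $d(x,x_0)\le r$.

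Suppose that $Y=Y(\varphi(s)x)$ is at distance more than $r$ from $\cP(\varphi)$. Hoffman's lemma \cite{Ho} says that, for a fixed matrix of linear inequalities, the distance to a nonempty solution set is at most a constant times the largest violation. So $\chi_{\f b}(Y)\ge\delta(\f b)+cr$ for some $\f b\in\mathcal I$.

By (R1) and (R2), $\Lambda_{\varphi(s)x}$ meets a conjugate of $\f b$ in a lattice of $\|\cdot\|_s$-covolume $\ll e^{-cr}$. By Minkowski's theorem, $\Lambda_x$ then contains a nonzero nilpotent vector in $\epsilon\mathcal R$, where $\epsilon=e^{-c'r}$ for some constant $c'>0$.

Apply Lemma~\ref{mean} with $T=C(R+r)$, and then Lemma~\ref{sympl}. The measure of such $x$ is $O((R+r)^C\epsilon)$. For $r\ge C\log R$ this has the required size.\qed

\section{Borel--Cantelli arguments}\label{bc}

Constants may now depend on $U$, its weighted basis, and the parameter sets. We first show that for every cube $\cC\subset\R^m$, $t\ge10$ and $r\ge C\log\log t$,
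\begin{equation}\label{tail}\mu\Big\{x:\Big|\max_{s\in\cC}d(b_t(s)x,x_0)-L\log t\Big|>r\Big\}\le e^{-cr}.\end{equation}

\subsection{Arithmetic lattices}
Take $\varphi=b_t|_\cC$, with $\cC$ identified affinely with $[0,1]^m$. Its degree is bounded and $R\ll\log t$. For $X=\log b_t(s)$, condition (\ref{adm}) gives
\[(\partial_jb_t)b_t^{-1}=\sum_{n\ge0}\frac{(\ad X)^n}{(n+1)!}\,t^{c_j}E_j=\sum_la_{jl}\,t^{c_l}E_l,\]
where $(a_{jl})$ is a bounded unipotent matrix. Hence
\[\|\cdot\|_s^2\asymp|\cdot|^2+\sum_jt^{2c_j}\langle\cdot,E_j\rangle^2.\]
The Cauchy--Binet formula gives $\delta(\f b)=\lambda(\f b)\log t+O(1)$. By Hoffman's lemma, $\cP(\varphi)$ is within bounded Hausdorff distance of $(\log t)\cP$. Theorem~\ref{poly} yields (\ref{tail}), together with the same estimate for the Hausdorff distance in Theorem~\ref{main}(1).

\subsection{Real rank one}
Here $\Gamma$ need not be arithmetic, and we argue directly. Put $c_U=\sum c_j$ and $y=(c_U/\varkappa)\log t$. The set $b_t(\cC)$ has Haar measure $\asymp t^{c_U}$ in $U$. By (\ref{adm}), its unit neighborhood in $U$ lies in $b_t(\cC')$ for a fixed cube $\cC'$. So it is covered by $O(t^{c_U})$ unit balls. By (\ref{cusp}), the measure of those $x$ whose orbit piece reaches distance $y+r$ is $O(e^{-\varkappa r})$.

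For the lower bound, take the chambers to be the cuspidal parabolics. Define their levels in $\f a=\R$ by the Iwasawa decomposition. Then (R2) and (R3) hold, with $2\rho(y)=\varkappa y$ \cite{GR}. Let $f_y$ count the chambers with level in $[y-1,y+1]$. It is $K$-invariant, $\int f_y\,d\mu\asymp e^{-\varkappa y}$, and $f_0$ is bounded. We claim that
\begin{equation}\label{rk1}\int f_y(x)f_y(gx)\,d\mu\ll e^{-\varkappa y}\,\Xi(g)+e^{-2\varkappa y},\end{equation}
where $\Xi(g)\ll(1+|g|)e^{-\varkappa|g|/2}$ is the Harish-Chandra function.

Pairs of equal chambers give the first term by (R3). Indeed, the measure of the directions in $K$ whose level $g$ changes by at most $2$ is $O(\Xi(g))$. A pair of distinct chambers has finite stabilizer in $\Gamma$. As in (\ref{shift}), right translation by their common split torus moves the levels $(y,y)$ to $(2y,0)$ and preserves Haar measure. So these pairs contribute at most $\int f_{2y}(x)f_0(gx)\,d\mu\ll e^{-2\varkappa y}$. This proves (\ref{rk1}).

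In a maximal unipotent subgroup, and hence in $U$, the set $\{|u|\le\ell\}$ has Haar measure $O(e^{\varkappa\ell/2})$. Let $F=f_y/\int f_y\,d\mu$, and let $S$ denote averaging over $b_t(\cC)$. Integrating (\ref{rk1}) gives
\[\|SF\|_2^2\ll1+\int_{u\in U,\ |u|\le C\log t}\Xi(u)\,du\ll(\log t)^2.\]

Let $A_r$ denote averaging over a double coset $KaK$ with $|a|=r$. By the spectral gap, on each irreducible constituent of $L^2_0(G/\Gamma)$ it multiplies the $K$-fixed line by a scalar of size $O(e^{-cr})$. Since $S$ acts on each constituent separately,
\[\|SA_rF-1\|_2\ll e^{-cr}\|S(F-1)\|_2\ll e^{-cr}\log t.\]
The function $A_rF$ is supported where $d(x,x_0)\ge y-r-O(1)$. Chebyshev's inequality now gives (\ref{tail}).\medskip

\noindent\textbf{Proof of Theorem~\ref{main}:} Choose cubes $\cC_1,\cC_2$ and $\epsilon>0$ such that
\[b_t(\cC_1)\subset B_{t'}\subset b_t(\cC_2)\qquad\text{for }t\le t'\le e^\epsilon t.\]
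Apply (\ref{tail}) to both cubes, with $t=e^{\epsilon n}$ and $r=C\log n$. For large $C$ the exceptional measures are summable in $n$, and the Borel--Cantelli lemma gives the estimate for $\beta_t$. The same argument applies to the Hausdorff distance.\qed

\subsection{Horospherical actions}\label{horoproof}
\noindent\textbf{Proof of Theorem~\ref{horo}:} We first check that $L=\nu_\Q$. In real rank one, $c_U=\varkappa\nu_\Q$, as required.

In the arithmetic case, conjugating $H$ does not change $\lambda$, so assume $z=-z'$. The functionals $\langle\cdot,E_j\rangle$ are then coordinates on the positive eigenspaces of $\ad z'$. Restricting them to $\f b$ shows that $\lambda(\f b)\ge\tr(\ad z'|_{\f b})$.

Conversely, independence on $\Ad(g)\f b$ is a Zariski open condition on $g$. So it can be tested with $g$ in the unipotent radical opposite to $P$. Such a $g$ does not raise eigenvalues of $\ad z'$. For each $c\ge0$, the number of independent functionals with $c_j>c$ is therefore at most the number of eigenvalues of $\ad z'|_{\f b}$ exceeding $c$. Integrating over $c$ gives
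\[\lambda(\f b)=\tr(\ad z'|_{\f b})=\chi_{\f b}(z_\Q).\]
The last equality holds because rational characters of $P$ vanish on $z'-z_\Q$. For the same reason, $\alpha(z_\Q)\dim\f g_\alpha=\tr(\ad z'|_{\f g_\alpha})\ge0$ for each positive $\Q$-root $\alpha$. Thus $z_\Q\in\cP$.

For $Y\in\cP$, all fundamental weights are nonnegative on $z_\Q-Y$. So $|Y|^2\le\langle Y,z_\Q\rangle\le|z_\Q|^2$, and $L=\nu_\Q$.

Now put $a=a_{\log t}$ and $y=a^{-1}x$, so that $B_tx=aBy$. Let $P^-$ be the parabolic subgroup corresponding to the nonpositive eigenvalues of $\ad z$. The product map $P^-\times H\to G$ is open. So there are cubes $\cC_1,\cC_2$, a neighborhood $V$ of $e$ in $G$, and a compact $V^-\subset P^-$ with
\[b_1(\cC_1)V\subset V^-B,\qquad BV^{-1}\subset V^-b_1(\cC_2).\]
The sets $aV^-a^{-1}$ are uniformly bounded. Therefore, for every $y'\in Vy$,
\[\max_{s\in\cC_1}d(b_t(s)ay',x_0)-C\le\beta_t(x)\le\max_{s\in\cC_2}d(b_t(s)ay',x_0)+C.\]

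The injectivity radius at $y$ is $\gg e^{-Cd(y,x_0)}$, so $\mu(aVy)\gg e^{-Cd(y,x_0)}$. Take $r=C'(d(y,x_0)+\log\log t)$ with $C'$ large. Then some point of $aVy$ avoids the exceptional sets in (\ref{tail}) for both cubes, and the theorem follows.\qed

\subsection{The example in $SL_4$}\label{example}
Write $y_i=Y_i-Y_{i+1}\ge0$. The matrices in the Lie algebra $\f u$ of $U$ have a common two-dimensional kernel, and their images lie in a common plane. So $\lambda\le2$ on the first row of $\f n$ and on its last column. Also $\lambda(\f n)\le3$. Thus every $Y\in\cP$ satisfies
\[3y_1+2y_2+y_3\le2,\qquad y_1+2y_2+3y_3\le2,\qquad3y_1+4y_2+3y_3\le3.\]
Up to the symmetry $y_1\leftrightarrow y_3$, the nonzero vertices of this region are
\[(\tfrac23,0,0),\quad(\tfrac12,0,\tfrac12),\quad(\tfrac13,\tfrac12,0),\quad(0,\tfrac34,0).\]
At these points $|Y|^2$ equals $\frac13,\frac12,\frac12,\frac9{16}$, so $L\le3/4$.

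At the last vertex, $\chi_{\f b}(Y)=\frac34j$, where $j\le4$ is the dimension of the intersection of $\f b$ with the upper right $2\times2$ block. Conjugate $\f u$ into the lower left block. Its annihilator in the upper right block is a line, which block-diagonal conjugation moves out of any given proper subspace. Hence $\lambda(\f b)\ge\min(j,3)\ge\frac34j$. This vertex therefore lies in $\cP$, and $L=3/4$.

\end{document}
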